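\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\lozenge$\par\medskip}

\newcommand{\ra}{\rightarrow}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ent}{in}
\DeclareMathOperator{\out}{out}

\title{On the inversion number of dijoins and tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\bf inversion number} $\inv(D)$ of an oriented graph $D$ is the least number of times one has to reverse an induced subdigraph to destroy all directed cycles. Bang-Jensen, Costa Ferreira da Silva and Havet conjectured that it is additive under the dijoin $L\ra R$, and proved this for some small values. Additivity is now known to fail badly, and the general lower bounds on $\inv(L\ra R)$ exceed $\max\{\inv(L),\inv(R)\}$ by at most $2$. We prove that the excess is at least $(\frac14-o(1))\log^2\ell$ when $\inv(L),\inv(R)\geq\ell$. We also prove additivity when $\inv(L)=4$ and $\inv(R)$ is even.

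Let $\inv(n)$ be the largest inversion number on $n$ vertices. We show that, for large $\ell$, the least possible excess lies between $\ell-\inv(\ell)-2$ and $3\ell-\inv(3\ell)$, and we improve the bound $\inv(n)\leq n-\log(n+1)$ to $\inv(n)\leq n-(\frac14-o(1))\log^2 n$. Finally, we prove that computing the inversion number of a tournament is NP-hard, as the same authors conjectured.
\end{abstract}

\section{Introduction}

We use the terminology of~\cite{BCH}. Logarithms are to base $2$, all linear algebra is over $\F$, and $[n]=\{1,\dots,n\}$.

To {\bf invert} a set $X$ of vertices of an oriented graph $D$ is to reverse every arc of $D\langle X\rangle$. The {\bf inversion number} $\inv(D)$, introduced by Belkhechine et al.~\cite{BBBP}, is the length of a shortest sequence of inversions that leaves no directed cycle. Its maximum over the oriented graphs of order $n$ is written $\inv(n)$. This maximum is attained by a tournament.

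A symmetric matrix $M$ indexed by $V(D)$ is a {\bf decycling matrix} of $D$ if reversing the arcs $uv$ with $M_{uv}=1$ makes $D$ acyclic. Let $\tmr(D)$ be the least rank of such a matrix. For tournaments, this is the {\bf tournament minimum rank} of Behague et al.~\cite{BJMO}; see also~\cite{BPR,PST}. As recalled in Section~\ref{sec:prelim},
\begin{equation}\label{eq:tmr}
\tmr(D)\leq\inv(D)\leq\tmr(D)+1,\qquad\mbox{and}\quad \inv(D)=\tmr(D)\ \mbox{ if $\inv(D)$ is even.}
\end{equation}

\subsection{Inversion number of a dijoin}

The {\bf dijoin} $L\ra R$ consists of disjoint copies of the oriented graphs $L$ and $R$ together with all arcs from $L$ to $R$. Its inversion number lies between $\max\{\inv(L),\inv(R)\}$ and $\inv(L)+\inv(R)$.

\begin{conjecture}[Bang-Jensen, Costa Ferreira da Silva and Havet~\cite{BCH}]\label{conj:dijoin}
All oriented graphs $L$ and $R$ satisfy $\inv(L\ra R)=\inv(L)+\inv(R)$.
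\end{conjecture}

This was proved in~\cite{BCH} when $\inv(L)+\inv(R)\leq3$, and when $L$ and $R$ are strong with inversion number $2$. Alon et al.~\cite{APSSW} and Aubian et al.~\cite{AHH} found counterexamples that save one inversion. Recently, Behague and Cromwell~\cite{BC} and Williams~\cite{Wil} found tournaments with $\inv(L),\inv(R)\geq n-O(\sqrt{n\log n})$ and $\inv(L\ra R)\leq n+1$. It remains to understand how close a dijoin can come to the trivial lower bound. For $\ell\geq1$, set
\[
h(\ell)=\min\big\{\inv(L\ra R)-\max\{\inv(L),\inv(R)\}\ \big|\ \inv(L),\inv(R)\geq\ell\big\}.
\]
The results of~\cite{BC,Wil} give $h(\ell)=O(\sqrt{\ell\log\ell})$. In the other direction, the best bound we know of is
\begin{equation}\label{eq:old}
\tmr(L\ra R)\geq\tmr(R)+\min\{\tmr(L),2\},
\end{equation}
obtained by Behague and Gaudart-Wifling~\cite{BG} after earlier work in~\cite{BJMO,WYL}. It does not rule out that $h$ is bounded. Our main result is the following.

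\begin{theorem}\label{thm:main}
If $L$ and $R$ are oriented graphs with $\inv(L),\inv(R)\geq\ell$, then
\[
\inv(L\ra R)\geq\max\{\inv(L),\inv(R)\}+\left(\tfrac14-o(1)\right)\log^2\ell,
\]
where the $o(1)$ term depends only on $\ell$.
\end{theorem}

The proof has two steps. The first, in Section~\ref{sec:dijoin}, identifies $h$ with the function $n-\inv(n)$, up to an additive constant and a constant factor in the argument. The second is Theorem~\ref{thm:invn} below.

\begin{theorem}\label{thm:equiv}
Let $\ell$ be a positive integer.
\begin{itemize}
\item[(i)] $h(\ell)\geq\ell-\inv(\ell)-2$.
\item[(ii)] If $\inv(n)\geq2\ell$, then $h(\ell)\leq n-\inv(n)$. In particular, $h(\ell)\leq3\ell-\inv(3\ell)$ for $\ell$ large enough.
\end{itemize}
\end{theorem}

We also enlarge the range in which Conjecture~\ref{conj:dijoin} is true. By~\eqref{eq:old}, it holds when one of the two inversion numbers is at most $2$ and the other is even. It has counterexamples whenever one is odd and at least $3$ and the other is positive~\cite{AHH}, and whenever both are large~\cite{BC}. The smallest open case was $\inv(L)=\inv(R)=4$.

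\begin{theorem}\label{thm:four}
If $\min\{\tmr(L),\tmr(R)\}\leq4$, then $\tmr(L\ra R)=\tmr(L)+\tmr(R)$. In particular, Conjecture~\ref{conj:dijoin} holds when one of $\inv(L),\inv(R)$ equals $4$ and the other is even.
\end{theorem}

\subsection{Largest inversion number on $n$ vertices}

Alon et al.~\cite{APSSW} and Aubian et al.~\cite{AHH} independently proved that
\begin{equation}\label{eq:invn}
n-O(\sqrt{n\log n})\leq\inv(n)\leq n-\log(n+1).
\end{equation}
The proof of the upper bound saves one inversion each time the number of vertices is halved. In Section~\ref{sec:invn}, we use Euler tours to save about $\frac12\log n$ inversions per halving.

\begin{theorem}\label{thm:invn}
$\inv(n)\leq n-\frac14\log^2n+O(\log n\log\log n)$.
\end{theorem}

Theorems~\ref{thm:equiv}~(i) and~\ref{thm:invn} together give Theorem~\ref{thm:main}. We have not been able to determine the order of growth of $h$. By Theorem~\ref{thm:equiv}, the two questions below have the same answer.

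\begin{problem}
Is $h(\ell)=\Theta(\sqrt{\ell\log\ell})$? Is $n-\inv(n)=\Theta(\sqrt{n\log n})$?
\end{problem}

\subsection{Complexity in tournaments}

For oriented graphs, deciding whether $\inv(D)\leq k$ is NP-complete for $k=1$~\cite{BCH}, and indeed for each fixed $k\geq1$~\cite{APSSW}. For tournaments and fixed $k$, it takes polynomial time~\cite{BBBP}, and even quadratic time~\cite{APSSW}. It was conjectured in~\cite{BCH} that the problem becomes hard for tournaments when $k$ belongs to the input. We prove this in Section~\ref{sec:complexity}.

\begin{theorem}\label{thm:NP}
For an input consisting of a tournament $T$ and an integer $k$, it is NP-complete to decide whether $\inv(T)\leq k$, and NP-hard to decide whether $\inv(T)=k$.
\end{theorem}

\section{Properties of decycling matrices}\label{sec:prelim}

Write $\one_X$ for the indicator vector of a set $X$. Inverting $X_1,\dots,X_k$ makes $D$ acyclic exactly when $\sum_i\one_{X_i}\one_{X_i}^\top$ is a decycling matrix of $D$. Hence~\eqref{eq:tmr} follows from a classical theorem.

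\begin{theorem}[Albert~\cite{Alb}; see also~\cite{BPR}]\label{thm:albert}
Let $M$ be a symmetric matrix of rank $k$ over $\F$. If $M$ has a non-zero diagonal entry, then it is a sum of $k$ matrices of the form $xx^\top$. Otherwise $k$ is even and $M$ is a sum of $k+1$ such matrices.
\end{theorem}

We write $\nul(A)=\dim\ker A$, and $A[X,Y]$ for the submatrix with rows in $X$ and columns in $Y$. We use the following standard facts.
\begin{itemize}
\item[(F1)] If $A$ is symmetric and $w\notin(\ker A)^\perp$, then $\nul(A+ww^\top)=\nul(A)-1$. So $A$ can be made non-singular by changing $\nul(A)$ diagonal entries.
\item[(F2)] $\nul(I+XY)=\nul(I+YX)$ whenever both products are defined.
\item[(F3)] If $S$ is non-singular, then $\left(\begin{smallmatrix}A&X\\Y&S\end{smallmatrix}\right)$ has the same nullity as the Schur complement $A+XS^{-1}Y$.
\item[(F4)] A symmetric matrix $M$ of rank $m$ can be written as $Y^\top SY$, where $S$ is symmetric and non-singular of order $m$, and $\ker Y=\ker M$.
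\end{itemize}

The parameter $\tmr$ is monotone under taking subdigraphs and is unchanged when all arcs are reversed. In particular, the roles of $L$ and $R$ can be exchanged in any general bound on $\tmr(L\ra R)$ in terms of $\tmr(L)$ and $\tmr(R)$.

Let $V$ be a set with a linear order $<$, which we view as a transitive tournament. A {\bf reordering matrix} on $V$ is a decycling matrix of this tournament. Thus its diagonal is arbitrary, and its other entries mark the pairs on which $<$ disagrees with some linear order $\prec$. For a symmetric matrix $A$ indexed by $V$, let $T(A)$ be the tournament obtained from $(V,<)$ by reversing the arcs $uv$ with $A_{uv}=1$. The decycling matrices of $T(A)$ are exactly the matrices $A+P$ with $P$ a reordering matrix.

\begin{lemma}\label{lem:blow}
Let $I_0,I_1,\dots,I_{n+1}$ be consecutive, possibly empty, intervals partitioning $V$. Let $J$ be the matrix with rows $\one_{I_1}^\top,\dots,\one_{I_n}^\top$. If $P$ is a reordering matrix on $[n]$, then $J^\top PJ$ is a reordering matrix on $V$.
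\end{lemma}
\begin{proof}
Keep $I_0$ first and $I_{n+1}$ last, arrange the other intervals in the order given by $P$, and reverse $I_i$ when $P_{ii}=1$.
\end{proof}

Let $T$ be a tournament on $V$. The two {\bf ends} of a vertex $v$ are the linear forms
\[
a_v(x)=\sum_{u\in N^-(v)}x_u\qquad\mbox{and}\qquad b_v(x)=a_v(x)+x_v
\]
on $\F^V$. A decycling matrix $M$ determines an {\bf entrance} $\ent_v=a_v+M_{vv}x_v$ of each vertex; the other end is denoted by $\out_v$. So choosing a decycling matrix amounts to choosing freely an ordering of $V$ and an entrance for each vertex. The next lemma is in the spirit of the circuit--nullity formula~\cite{CL,Tra}.

\begin{lemma}\label{lem:ends}
Let $M$ be a decycling matrix of $T$ with ordering $(v_1,\dots,v_n)$, and let $x,\eta\in\F^V$. Then $Mx=\eta$ if and only if
\begin{align*}
0&=\ent_{v_1}(x)+\eta_{v_1},\\
\out_{v_i}(x)+\eta_{v_i}&=\ent_{v_{i+1}}(x)+\eta_{v_{i+1}}\qquad\mbox{for all } i\in[n-1],\\
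\out_{v_n}(x)+\eta_{v_n}&=\textstyle\sum_{v\in V}x_v.
\end{align*}
The last equation is a consequence of the others.
\end{lemma}
\begin{proof}
For $j\neq i$, we have $M_{v_iv_j}=1$ when exactly one of the statements $v_j\in N^-(v_i)$ and $j<i$ holds. Hence $(Mx)_{v_i}=\ent_{v_i}(x)+\sum_{j<i}x_{v_j}$. So $Mx=\eta$ means that $\ent_{v_i}(x)+\eta_{v_i}=\sum_{j<i}x_{v_j}$ for all $i$. Since $\out_v=\ent_v+x_v$, the lemma follows by comparing consecutive equations.
\end{proof}

Let $t(n)$ be the maximum of $\tmr$ over the tournaments of order $n$, and set $\delta(n)=n-t(n)$. We need a version of $\delta$ for sequences of vectors. Let $e=(e_1,\dots,e_n)$ be a sequence of vectors of rank $\rho$, and let $F$ be the $\rho\times n$ matrix of their coordinates in a basis of their span. Define
\[
\gamma(e)=\min_K\max_P\ \nul(K+FPF^\top),
\]
where $K$ ranges over the symmetric matrices of order $\rho$ and $P$ over the reordering matrices on $[n]$. This depends only on the linear relations between the $e_i$. If they are independent, then $\gamma(e)=\delta(n)$.

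A {\bf minor} of $e$ is a sequence $(\sum_{i\in I_1}e_i,\dots,\sum_{i\in I_p}e_i)$ with $I_1,\dots,I_p\subseteq[n]$ pairwise disjoint.

\begin{lemma}\label{lem:minor}
If $f$ is a minor of $e$, then $\gamma(e)\geq\gamma(f)$. In particular, $\delta$ is non-decreasing, and $\gamma(e)\geq\delta(\rho)$ if $e$ has rank $\rho$.
\end{lemma}
\begin{proof}
Changing the order on $[n]$ translates the set of reordering matrices by a fixed matrix $P_0$, and $FP_0F^\top$ can be absorbed into $K$. So $\gamma(e)$ does not depend on the order of the terms, and we may assume that $I_1,\dots,I_p$ are consecutive intervals. Let $J$ be their matrix, as in Lemma~\ref{lem:blow}.

Take a basis of the span of $f$, and extend it by terms of $e$ to a basis of the span of $e$. Then $FJ^\top=\binom{F'}{0}$, where $F'$ is a coordinate matrix of $f$. Let $K$ be given. By (F1), there is a diagonal matrix $D$, supported on the indices of the added terms, such that the block of $K+FDF^\top$ on the added coordinates is non-singular. Let $K'$ be the Schur complement of this block. For every reordering matrix $P'$ on $[p]$, the matrix $P=D+J^\top P'J$ is a reordering matrix, and $\nul(K+FPF^\top)=\nul(K'+F'P'F'^\top)$ by (F3). For some $P'$ this is at least $\gamma(f)$.
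\end{proof}

\section{Inversion number of dijoins}\label{sec:dijoin}

Let $A$ be a symmetric matrix with columns $x_1,\dots,x_n$. Its {\bf difference sequence} is
\[
e(A)=(x_1,\ x_1+x_2,\ \dots,\ x_{n-1}+x_n).
\]
The staircase shape used in the next proof was observed in~\cite{BJMO}. The proof of~\eqref{eq:old} in~\cite{BG} rearranges the intervals into which two vertices of $L$ cut $R$. We do the same with all the vertices of $L$.

\begin{lemma}\label{lem:dijoin}
For all oriented graphs $L$ and $R$, there is a symmetric matrix $A$ such that $\tmr(T(A))\geq\tmr(L)$ and $\tmr(L\ra R)\geq\tmr(R)+\gamma(e(A))$.
\end{lemma}
\begin{proof}
Let $M=\left(\begin{smallmatrix}A&C\\C^\top&B\end{smallmatrix}\right)$ be a decycling matrix of $L\ra R$ of minimum rank $m$, with $A$ indexed by $V(L)$. Let $<$ be an acyclic ordering of the resulting digraph. With respect to this order, $L$ is a subdigraph of $T(A)$ and $R$ is a subdigraph of $T(B)$. This gives the first inequality.

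Let $u_1<\dots<u_n$ be the vertices of $L$, and let $\Delta$ be the invertible matrix with columns $\one_{\{u_1\}},\one_{\{u_1,u_2\}},\dots,\one_{\{u_{n-1},u_n\}}$. We have $C_{uv}=1$ if and only if $v<u$. So row $i$ of $J=\Delta^\top C$ indicates the vertices of $R$ between $u_{i-1}$ and $u_i$ (before $u_1$ if $i=1$). By Lemma~\ref{lem:blow}, $B+J^\top PJ$ is a decycling matrix of $R$ for every reordering matrix $P$ on $[n]$.

Write $M=Y^\top SY$ as in (F4), with $Y=(Y_L\ Y_R)$, and set $Z=Y_L\Delta$. Then $J=Z^\top SY_R$, so
\[
B+J^\top PJ=Y_R^\top S\,(I+ZPZ^\top S)\,Y_R.
\]
Therefore $\tmr(R)\leq m-\nul(I+ZPZ^\top S)$. By (F4) again, $Z^\top SZ=\Delta^\top A\Delta=F^\top K^{-1}F$, where $K$ is symmetric and $F$ has full row rank with $\ker F=\ker A\Delta$. Thus $F$ is a coordinate matrix of $e(A)$. Applying (F2) twice,
\[
\nul(I+ZPZ^\top S)=\nul(I+PF^\top K^{-1}F)=\nul(K+FPF^\top).
\]
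For some $P$ this is at least $\gamma(e(A))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}~(i)]
By symmetry, assume $\ell\leq\inv(L)\leq\inv(R)$. The matrix $A$ of Lemma~\ref{lem:dijoin} has rank at least $\tmr(L)\geq\ell-1$, and so does $e(A)$. By Lemma~\ref{lem:minor} and~\eqref{eq:tmr},
\[
\inv(L\ra R)\geq\tmr(R)+\delta(\ell-1)\geq(\inv(R)-1)+(\ell-1-\inv(\ell)).\qedhere
\]
\end{proof}

\subsection{Dijoins with a part of minimum rank at most $4$}

Belkhechine et al.\ observed that $\inv(6)\leq2$ (see~\cite[Section~1.2]{BCH}). Also $\inv(2)=0$ and $\inv(4)=1$. Hence
\begin{equation}\label{eq:small}
\delta(1)=1,\qquad\delta(2)=2,\qquad\delta(4)\geq3,\qquad\delta(6)\geq4.
\end{equation}
A {\bf $3$-frame} is a sequence $(c,a,b,a+b)$ with $a,b,c$ independent. A {\bf $4$-frame} is a sequence $(c,d,a,b,a+b)$ with $a,b,c,d$ independent.

\begin{lemma}\label{lem:frame}
If $e$ is a $k$-frame, with $k\in\{3,4\}$, then $\gamma(e)=k$.
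\end{lemma}
\begin{proof}
We show that every symmetric matrix has the form $FPF^\top$. Let $k=4$, and write $x\circ y=xy^\top+yx^\top$. By changing the diagonal of $P$, we can add to $FPF^\top$ any combination of $aa^\top$, $bb^\top$, $cc^\top$, $dd^\top$ and $a\circ b$. Modulo these five matrices,
\[
FPF^\top=c\circ g+d\circ g'+\varepsilon\, c\circ d.
\]
Here $g$ (resp.\ $g'$) is the sum of those of $a,b,a+b$ that precede $c$ (resp.\ $d$) in the new order, and $\varepsilon=1$ if and only if $d$ precedes $c$. It suffices to realise all $g,g'\in\langle a,b\rangle$ with both values of $\varepsilon$.

Split $\{a,b,a+b\}$ into three possibly empty sets $G_1,G_2,G_3$ with sums $g$, $g+g'$, $g'$. This is possible because these sums are the three non-zero vectors of $\langle a,b\rangle$, or are all zero, or consist of zero and two equal non-zero vectors. The orders $(G_1,c,G_2,d,G_3)$ and $(G_3,d,G_2,c,G_1)$ are as required. For $k=3$, omit $d$.
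\end{proof}

\begin{lemma}\label{lem:four}
Let $k\leq4$. If $A$ is a symmetric matrix with $\tmr(T(A))\geq k$, then $\gamma(e(A))\geq k$.
\end{lemma}
\begin{proof}
Let $e=e(A)=(e_1,\dots,e_n)$. If $e_i=0$, then vertex $i$ is a source (if $i=1$), or has the same in- and out-neighbours as vertex $i-1$ among the other vertices. Deleting it does not change $\tmr(T(A))$, since a decycling matrix can be extended by a zero or repeated row and column. The deletion removes the term $e_i$ and preserves the linear relations between the other terms. By Lemma~\ref{lem:minor}, we may therefore assume that no term is zero.

Suppose that $\gamma(e)<k$. The rank $\rho$ of $e$ satisfies $\rho\geq k$ and $\delta(\rho)<k$. Moreover $t(n)\geq k$. By~\eqref{eq:small}, either $k=\rho=3$ and $n\geq7$, or $k=4$, $\rho\in\{4,5\}$ and $n\geq8$. By Lemmas~\ref{lem:minor} and~\ref{lem:frame}, no minor of $e$ is a $k$-frame. Let $z$ be a most frequent value in $e$, and let $q$ be the number of terms different from $z$.

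\medskip
\noindent{\bf Claim 1:} {\it No three terms sum to zero, and no value other than $z$ is repeated.}
\begin{subproof}
Otherwise $e$ contains $a,b,a+b$ or $a,a,b,b$ for some independent $a,b$. In both cases $(a,b,a+b)$ is a minor that uses only terms in $\langle a,b\rangle$. As $\rho\geq k$, it extends to a $k$-frame.
\end{subproof}

\noindent{\bf Claim 2:} {\it $k\leq t(q)+2$. If the terms different from $z$ sum to $0$ or $z$, then $k\leq t(q-1)+2$.}
\begin{subproof}
Column $i$ of $A$ is $x_i=e_1+\dots+e_i=y_i+\varepsilon_iz$, where $y_i$ is the sum of those of $e_1,\dots,e_i$ that differ from $z$. There is a symmetric bilinear form $\beta$ on the column space of $A$ with $\beta(x_i,x_j)=A_{ij}$. Setting $\varphi_i=\beta(y_i,z)$, we get
\[
A_{ij}=\beta(y_i,y_j)+\varepsilon_i\varphi_j+\varphi_i\varepsilon_j+\beta(z,z)\varepsilon_i\varepsilon_j.
\]
The last three terms form a matrix of rank at most $2$. The vector $y_i$ is zero on a possibly empty initial interval, and constant on each of $q$ further intervals. So the first term has the form $J^\top KJ$, with $J$ as in Lemma~\ref{lem:blow} and $K$ symmetric of order $q$. Choose a reordering matrix $P$ with $\rk(K+P)\leq t(q)$. Then $A+J^\top PJ$ is a decycling matrix of $T(A)$ of rank at most $t(q)+2$.

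If $y_n\in\{0,z\}$, then by adjusting the $\varepsilon_i$ we may take $y_i=0$ on the last interval too. Then $K$ has order $q-1$.
\end{subproof}

By Claim~2, $q\geq3$ if $k=3$, and $q\geq5$ if $k=4$. By Claim~1, $e$ takes $q+1>\rho$ distinct values. Let $Q$ be a smallest non-empty set of indices whose terms are distinct and sum to zero. Then $4\leq|Q|\leq\rho+1\leq n-2$.

Let $a,b$ be any two terms in $Q$ different from $z$. The other terms in $Q$ sum to $a+b$. By Claim~1, no term outside $Q$ lies in $\langle a,b\rangle$. If $k=3$, this yields a $3$-frame, so $k=4$.

Suppose that two terms $c,d$ outside $Q$ are distinct. At least three terms in $Q$ differ from $z$, so we can choose $a,b$ with $a+b\neq c+d$. By Claim~1, $c+d\notin\{a,b\}$. Hence $a,b,c,d$ are independent and we obtain a $4$-frame, which is impossible.

So the terms outside $Q$ are all equal. There are at least two of them, so they equal $z$. Thus the $q$ terms different from $z$ lie in $Q$ and sum to $0$ or $z$. Claim~2 gives $q\geq6$, whence $|Q|=q=6$ and $\rho=5$. The terms in $Q$ then have rank $5$, so $z$ is the sum of a subset of them. It is also the sum of the complementary subset, so it is a sum of at most three of them. This contradicts the minimality of $Q$.
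\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
A block diagonal matrix shows that $\tmr(L\ra R)\leq\tmr(L)+\tmr(R)$. By symmetry, assume $\tmr(L)\leq4$. Lemmas~\ref{lem:dijoin} and~\ref{lem:four} give the reverse inequality. The last assertion follows from~\eqref{eq:tmr}.
\end{proof}

\subsection{Dijoins close to the trivial lower bound}

We apply the construction of~\cite{BC,Wil} to an extremal tournament instead of a random one. The new point is that if one side of this construction has large minimum rank, then so does the other. In this subsection, $C$ is the $n\times n$ matrix with $C_{ij}=1$ if and only if $j\leq i$.

\begin{lemma}\label{lem:dual}
If $P$ is a non-singular reordering matrix on $[n]$, then so is $C^\top P^{-1}C$.
\end{lemma}
\begin{proof}
For $x,y\in\F^n$, set $p=C^\top x$ and $q=Cy$. Thus $p_j=\sum_{i\geq j}x_i$ and $q_j=\sum_{i\leq j}y_i$; put $p_{n+1}=q_0=0$. Write out $Px=q$ using Lemma~\ref{lem:ends} for the transitive tournament, and add $\sum_ix_i$ to both sides of each equation. The sides become $p_1$, $0$, and $p_i+q_i$, $p_{i+1}+q_i$ for $i\in[n]$. So the equations form a perfect matching on the $2n+2$ expressions
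\[
0,\qquad q_n,\qquad q_{j-1}+p_j\ \mbox{ and }\ q_j+p_j\quad(j\in[n]).
\]
For each $j\in[n]$, add an edge labelled $j$ between $q_{j-1}+p_j$ and $q_j+p_j$. We obtain a path from $0$ to $q_n$, and possibly some cycles. If a cycle had label set $I$, then $p=\one_I$ and $q=0$ would satisfy all the equations, giving a non-zero vector in $\ker P$. Hence there are no cycles.

The path orders the labels $j$, and selects one of $q_{j-1},q_j$ as an entrance for each. Let $Q$ be the corresponding reordering matrix. By Lemma~\ref{lem:ends}, the same equations express $Qy=p$. So $Px=Cy$ is equivalent to $Qy=C^\top x$, and $Q=C^\top P^{-1}C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}~(ii)]
Let $R=T(B)$ be a tournament on $v_1<\dots<v_n$ with $\inv(R)=\inv(n)$. Choose the diagonal entries of $B$ one at a time so that every leading principal minor equals $1$. Let $A=CB^{-1}C^\top$, and let $L=T(A)$ have vertices $u_1<\dots<u_n$. The matrix $\left(\begin{smallmatrix}A&C\\C^\top&B\end{smallmatrix}\right)$ is a decycling matrix of $L\ra R$, with ordering $(v_1,u_1,\dots,v_n,u_n)$. It has rank $n$ by (F3), and $B_{11}=1$. By Theorem~\ref{thm:albert}, $\inv(L\ra R)\leq n$.

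Let $k=\tmr(L)$, and let $P_0$ be a reordering matrix with $\rk(A+P_0)=k$. Since $A$ is non-singular, $\nul(P_0)\leq k$. By (F1), there is a non-singular reordering matrix $P$ with $\rk(A+P)\leq2k$. By Lemma~\ref{lem:dual},
\[
B+C^\top P^{-1}C=C^\top A^{-1}(A+P)P^{-1}C
\]
is a decycling matrix of $R$. Hence $2k\geq\tmr(R)\geq2\ell-1$, and $\inv(L)\geq k\geq\ell$. It follows that $h(\ell)\leq n-\inv(n)$. By~\eqref{eq:invn}, one can take $n=3\ell$ when $\ell$ is large.
\end{proof}

\section{Inversion number of tournaments of order $n$}\label{sec:invn}

Theorem~\ref{thm:invn} will follow from a recurrence.

\begin{proposition}\label{prop:rec}
$\delta(2m+4^{d+1})\geq\delta(m)+d$ for all integers $m,d\geq0$.
\end{proposition}

The main task is to find a decycling matrix whose kernel has $d$ dimensions inside a prescribed subspace. We build its ordering as an Euler tour of a multigraph on $\F^d$. The first lemma provides the edges that will make this multigraph connected.

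\begin{lemma}\label{lem:anchor}
Let $T$ be a tournament on $S$, and let $Z\subseteq\F^S$ be a subspace of dimension at least $3r$. There are a subspace $Z'\subseteq Z$ and a set $U\subseteq S$ with $|U|\geq r$ such that the restriction map $Z'\ra\F^U$ is onto and each vertex of $U$ has an end that vanishes on $Z'$.
\end{lemma}
\begin{proof}
Choose $Y\subseteq S$ such that the restriction map $Z\ra\F^Y$ is bijective. There is a $Y\times Y$ matrix $G$ with $(a_u(x))_{u\in Y}=G\,x|_Y$ for all $x\in Z$. Choose disjoint, possibly empty, sets $U_1,U_2\subseteq Y$ of equal and maximum size such that $G[U_1,U_2]$ is non-singular. Let $U_3=Y\setminus(U_1\cup U_2)$.

The subspace $Z_1=\{x\in Z\mid a_u(x)=0\mbox{ for all }u\in U_1\}$ maps bijectively to $\F^{U_1\cup U_3}$. If $|U_1|\geq r$, take $Z'=Z_1$ and $U=U_1$.

Otherwise $|U_3|\geq r$. Take $U=U_3$ and $Z'=\{x\in Z_1\mid x|_{U_1}=0\}$, which maps bijectively to $\F^U$. On $Z'$ we have $(a_u(x))_{u\in U}=G'\,x|_U$, where
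\[
G'=G[U,U]+G[U,U_2]\,G[U_1,U_2]^{-1}\,G[U_1,U].
\]
If $G'_{uv}=1$ with $u\neq v$, then $G[U_1\cup\{u\},U_2\cup\{v\}]$ is non-singular by (F3), contrary to maximality. So $G'$ is diagonal. Thus, for each $u\in U$, either $a_u=0$ or $a_u=x_u$ on $Z'$. In the second case $b_u=0$ on $Z'$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $T$ be a tournament on $S$, and let $Z\subseteq\F^S$ be a subspace of dimension at least $3\cdot4^d$. Then $T$ has a decycling matrix $A$ with $\dim(Z\cap\ker A)\geq d$ and $\nul(A)\leq2^d$.
\end{lemma}
\begin{proof}
Take $Z'$ and $U$ from Lemma~\ref{lem:anchor}, with $r=4^d$. Given $x^1,\dots,x^i\in Z'$, let $\Gamma_i$ be the multigraph on $\F^i$ that has, for each $v\in S$, an edge joining
\[
(a_v(x^1),\dots,a_v(x^i))\qquad\mbox{to}\qquad(b_v(x^1),\dots,b_v(x^i)).
\]
Loops count twice in degrees. The edge of a vertex $u\in U$ joins $0$ to $(x^1_u,\dots,x^i_u)$, which we call the {\bf type} of $u$. We choose $x^1,\dots,x^d$ successively so that, for $0\leq i\leq d$,
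\begin{itemize}
\item[(a)] all degrees of $\Gamma_i$ are even, and
\item[(b)] every $y\in\F^i$ is the type of more than $2^{2d-i}-2^i$ vertices of $U$.
\end{itemize}
Both conditions hold for $i=0$. Suppose they hold for some $i<d$. For $y\in\F^i$, the degree of $(y,1)$ in $\Gamma_{i+1}$ is, modulo $2$, the sum of the values at $x^{i+1}$ of the ends located at $y$. By (a), the degree of $(y,0)$ has the same parity. So (a) is preserved whenever $x^{i+1}$ lies in a certain subspace of $Z'$ of codimension at most $2^i$.

The image of this subspace in $\F^U$ has codimension at most $2^i$. Hence we can prescribe $x^{i+1}$ freely on $U$ outside a fixed set of at most $2^i$ vertices. Each type keeps at least $2^{2d-i}-2^{i+1}$ free vertices. Splitting them as evenly as possible gives every new type at least $2^{2d-i-1}-2^i$ vertices, so (b) is preserved.

For $i=d$, condition (b) says that every element of $\F^d$ is a type. Therefore $x^1,\dots,x^d$ span a subspace $X\subseteq Z$ of dimension $d$, and $\Gamma_d$ is connected. By (a), $\Gamma_d$ has an Euler tour starting at $0$. Order $S$ along the tour, and take as the entrance of $v$ the end at which the tour enters its edge. By Lemma~\ref{lem:ends}, the kernel of the corresponding decycling matrix contains $X$.

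Among all decycling matrices whose kernel contains $X$, let $A$ have minimum nullity. Let $(v_1,\dots,v_n)$ be its ordering, and set $\pi_j(x)=x_{v_1}+\dots+x_{v_j}$. Suppose that $\pi_i$ and $\pi_j$ agree on $X$, with $i<j$, and let $I=\{v_{i+1},\dots,v_j\}$. Then $A+\one_I\one_I^\top$ is a decycling matrix, with $I$ reversed in the ordering, and its kernel contains $X$. By (F1) and minimality, $\one_I\in(\ker A)^\perp$. That is, $\pi_i$ and $\pi_j$ agree on $\ker A$.

As there are only $2^d$ linear forms on $X$, the $\pi_j$ have at most $2^d$ distinct restrictions to $\ker A$. These restrictions span the dual of $\ker A$, so $\nul(A)\leq2^d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Since $\delta$ is non-decreasing, we may assume $d\geq1$. Let $T$ be a tournament of order $2m+4^{d+1}$, and partition $V(T)$ into $S$ and $W$ with $|W|=m+2^d$. Let $C$ be the $S\times W$ matrix with $C_{uv}=1$ if and only if $vu$ is an arc. The space $Z=\ker C^\top$ has dimension at least
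\[
|S|-|W|=4^{d+1}-2^{d+1}\geq3\cdot4^d.
\]
Let $A$ be the matrix given by Lemma~\ref{lem:euler} for $T\langle S\rangle$ and $Z$. For every decycling matrix $B$ of $T\langle W\rangle$, the matrix $M=\left(\begin{smallmatrix}A&C\\C^\top&B\end{smallmatrix}\right)$ is a decycling matrix of $T$, with $S$ placed before $W$. We choose $B$ so that $\nul(M)\geq d+\delta(m)$.

Let $Y=(C^\top\ker A)^\perp\subseteq\F^W$. Then $\dim Y\geq|W|-2^d=m$. Moreover, $Y$ is the set of vectors $y$ for which $Ax=Cy$ has a solution $x$. For two such pairs $(x,y)$ and $(x',y')$, set
\[
\beta(y,y')=x^\top Ax'=x^\top Cy'.
\]
This is a well-defined symmetric bilinear form on $Y$.

Write $T\langle W\rangle=T(B_0)$ and $B=B_0+P$, and let the rows of $F$ be a basis of $Y$. In this basis, the form $\beta(y,y')+y^\top By'$ has matrix $K+FPF^\top$, where $K$ does not depend on $P$. By Lemma~\ref{lem:minor}, we can choose the reordering matrix $P$ so that the radical $Y_0$ of this form has dimension at least $\delta(m)$.

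Let $y\in Y_0$ and $Ax=Cy$. Then $C^\top x+By\in Y^\perp=C^\top\ker A$. After adding a suitable element of $\ker A$ to $x$, we have $(x,y)\in\ker M$. So the projection of $\ker M$ to $\F^W$ contains $Y_0$. The kernel of this projection contains $(x,0)$ for all $x\in Z\cap\ker A$. Hence $\nul(M)\geq\delta(m)+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invn}]
Let $n_j=j2^j$, so that $n_j=2n_{j-1}+2^j$. For $j\geq2$, Proposition~\ref{prop:rec} and the monotonicity of $\delta$ give $\delta(n_j)\geq\delta(n_{j-1})+\lfloor j/2\rfloor-1$. As $\delta(n_1)=2$, we obtain
\[
\delta(n_j)\geq\lfloor j^2/4\rfloor-j+3.
\]
The largest $j$ with $n_j\leq n$ is $\log n-O(\log\log n)$, and $\inv(n)\leq n-\delta(n)+1$ by~\eqref{eq:tmr}.
\end{proof}

\section{Complexity results}\label{sec:complexity}

For a symmetric matrix $G$ of order $m$, let $\mr(G)$ be the minimum of $\rk(G+D)$ over the diagonal matrices $D$. We first encode this parameter in a tournament, and then reduce $3$-colouring to it.

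\subsection{Tournaments with a prescribed minimum rank}

Let $V$ be the ordered set $z_1<w_1<z_2<w_2<\dots<z_m<w_m$. Let $\tilde G$ be the matrix on $V$ with $\tilde G_{w_iw_j}=G_{ij}$ and all other entries zero, and set $T_G=T(\tilde G)$. Separating vertices such as the $z_i$ also appear in the counterexamples of Aubian et al.~\cite{AHH}, whose pigeonhole argument uses exponentially many of them. Here one for each row of $G$ is enough.

\begin{theorem}\label{thm:mr}
$\tmr(T_G)=\mr(G)$ for every symmetric matrix $G$.
\end{theorem}
\begin{proof}
Diagonal matrices are reordering matrices, so $\tmr(T_G)\leq\mr(G)$. Conversely, let $\tilde G+P$ be a decycling matrix of minimum rank, with ordering $\prec$. As $z_1$ is a source, we may assume that row $z_1$ of $P$ is zero. Then $z_1$ comes first in $\prec$.

We use the coordinates $\alpha_i=\sum_{u<w_i}x_u$ and $\xi_i=x_{w_i}$, $i\in[m]$, for $x\in\F^V$. We regard $\eta\in\F^m$ as a vector of $\F^V$ supported on the $w_i$. Let $\mathcal N$ be the space of triples $(\alpha,\xi,\eta)$ with $Px=\eta$. Apply Lemma~\ref{lem:ends} to $P$ and the transitive tournament $(V,<)$. The first equation reads $0=0$. The other $2m$ equations form a perfect matching on the $4m$ expressions
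\begin{equation}\label{eq:tetrad}
\alpha_i,\qquad\alpha_i+\xi_i,\qquad\alpha_i+\eta_i,\qquad\alpha_i+\xi_i+\eta_i\qquad(i\in[m]).
\end{equation}
Indeed, the first is an end of $z_i$, the second is an end of $z_{i+1}$ (or is $\sum_vx_v$ if $i=m$), and the last two come from $w_i$.

Join $i$ and $j$ when some equation involves both indices, and let $c$ be the number of components of the resulting graph on $[m]$. Then $\mathcal N=\bigoplus_I\mathcal N_I$, where $\mathcal N_I$ consists of the solutions supported on the component $I$.

The solutions with $\xi=\eta=0$ are those with $\alpha$ constant on each component, so they form a space of dimension $c$. They correspond to the vectors of $\ker P$ supported on $Z=\{z_1,\dots,z_m\}$. Hence $P[V,Z]$ has rank $m-c$. Since $\mathcal N$ is isomorphic to $\ker P[Z,V]$ and $P$ is symmetric, $\dim\mathcal N=m+c$.

Each $\mathcal N_I$ is defined by $2|I|$ equations in $3|I|$ variables. These equations are dependent, because the four expressions in~\eqref{eq:tetrad} sum to zero. So $\dim\mathcal N_I\geq|I|+1$, and by summing over $I$ we see that equality holds for each component.

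\medskip
\noindent{\bf Claim:} {\it For each component $I$, there are a diagonal matrix $D_I$ indexed by $I$ and a solution in $\mathcal N_I$ with $\xi\neq0$ and $\eta=D_I\xi$.}
\begin{subproof}
If some solution in $\mathcal N_I$ has $\eta=0$ and $\xi\neq0$, take $D_I=0$. Otherwise the solutions with $\eta=0$ form a space of dimension $1$, on which $\xi=0$. Then $\eta$ takes every value in $\F^I$, and there is a matrix $S$ with $\xi=S\eta$ on $\mathcal N_I$. It is symmetric, since any two solutions satisfy $\xi^\top\eta'=x^\top Px'=\eta^\top\xi'$.

Suppose that $S=0$, so that $\xi=0$ on $\mathcal N_I$. Follow the equations backwards along $\prec$ from $w_i$ to the nearest vertex of $Z$. This shows that $\alpha_i+\eta_i=\alpha_j$ on $\mathcal N_I$ for some $j\in I$. So a solution is determined by $\alpha$, which contradicts $\dim\mathcal N_I=|I|+1$.

Thus $S\neq0$. If some $S_{ii}=1$, take $\eta=\one_{\{i\}}$. Otherwise take $\eta=\one_{\{i,j\}}$ with $S_{ij}=1$. In both cases $\xi=S\eta$ equals $1$ on the support of $\eta$, and the matrix $D_I$ with diagonal $\eta$ is as required.
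\end{subproof}

Let $D$ be the diagonal matrix formed by the $D_I$. By the claim, the solutions with $\eta=D\xi$ form a space of dimension at least $2c$, and so of codimension at most $m-c$ in $\mathcal N$. The solutions with $\eta=G\xi$ form a space of dimension $\kappa=\nul(\tilde G+P)$. The intersection of these two spaces has dimension at least $\kappa-m+c$. The map $(\alpha,\xi,\eta)\mapsto\xi$ sends it into $\ker(G+D)$, with a kernel of dimension $c$. Hence $\nul(G+D)\geq\kappa-m$, and
\[
\mr(G)\leq\rk(G+D)\leq2m-\kappa=\tmr(T_G).\qedhere
\]
\end{proof}

\subsection{NP-hardness for tournaments}

Reducing colouring to low-rank matrix completion is an idea of Peeters~\cite{Pee}. See~\cite{GPS} for the hardness of closely related rank problems over $\F$. We give a direct proof of what we need.

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
Since $\inv(T)\leq|V(T)|$, a shortest sequence of inversions is a certificate of polynomial size for $\inv(T)\leq k$. For hardness, we reduce from {\sc $3$-Colourability}. Let $H$ be a non-empty graph without isolated vertices.

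Let $\Omega=\{p_v,q_v\mid v\in V(H)\}$. A symmetric matrix $Y$ on $\Omega$ {\bf fits} $H$ if $Y_{p_vq_v}=0$ for all $v$, and $Y_{p_uq_v}=1$ whenever $u$ and $v$ are adjacent. In such a matrix the rows $p_v$ are non-zero, and adjacent vertices have different rows. So its rank is at least $2$, and if it is $2$, these rows give a $3$-colouring of $H$.

Conversely, suppose $H$ is properly coloured with the non-zero vectors of $\F^2$. Assign to $p_v$ the colour of $v$, and to $q_v$ the non-zero vector orthogonal to this colour. The Gram matrix of these vectors fits $H$ and has rank at most $2$. Thus the least rank $\mu$ of a fitting matrix satisfies $\mu\geq2$, with equality if and only if $H$ is $3$-colourable.

Let $Y_0$ be the fitting matrix whose unconstrained entries are zero. Let $F$ have the columns $\one_{\{i\}}$ for $i\in\Omega$, and $\one_{\{i,j\}}$ for the unconstrained pairs of distinct $i,j\in\Omega$. Let $s$ be the number of columns. The fitting matrices are exactly the matrices $Y_0+FDF^\top$ with $D$ diagonal. By (F3),
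\[
G_0(D)=\begin{pmatrix}Y_0&F&0\\F^\top&0&I\\0&I&D\end{pmatrix}
\]
has rank $2s+\rk(Y_0+FDF^\top)$. So the minimum of $\rk G_0(D)$ is $2s+\mu$.

Let $G$ be obtained from $G_0(0)$ by taking three copies of each row and column of the first two blocks. We claim that $\mr(G)=2s+\mu$. Repeating rows and columns preserves rank, so $\mr(G)\leq2s+\mu$. For the converse, give $G$ any diagonal, and treat the triples $\{i,j,l\}$ of copies one at a time.
\begin{itemize}
\item If one of the three diagonal entries is zero, keep that copy and delete the other two.
\item Otherwise, the triple induces an identity matrix. For the associated bilinear form, $\one_{\{i,j\}}$ and $\one_{\{j,l\}}$ span a non-degenerate plane. This plane is orthogonal to $\one_{\{i,j,l\}}$ and to the unit vectors outside the triple. The Gram matrix of these latter vectors is the current matrix with $j$ and $l$ deleted. So deleting $j$ and $l$ lowers the rank by $2$. We then reset the diagonal entry of $i$ to zero, which raises the rank by at most $1$.
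\end{itemize}
We reach some $G_0(D)$ without increasing the rank, which proves the claim.

Finally, let $T=\vec{C_3}\ra T_G$, where $\vec{C_3}$ is the directed $3$-cycle. This tournament is constructed in polynomial time. By Theorems~\ref{thm:four} and~\ref{thm:mr}, $\tmr(T)=1+2s+\mu$. This rank is attained by a block diagonal matrix whose first block has rank $1$, and hence has a non-zero diagonal entry. By Theorem~\ref{thm:albert}, $\inv(T)=1+2s+\mu$. Therefore $\inv(T)\geq2s+3$, with equality if and only if $H$ is $3$-colourable.
\end{proof}

\end{document}
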